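\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bHom}{\mathbf{Hom}}
\newcommand{\RH}{\mathrm{R}\mathcal{H}om_{\PP}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
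\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\MF}{MF}

\title{\Large\bf GEOMETRIC HOMOLOGICAL PROJECTIVE DUALS FOR THE PL\"UCKER EMBEDDING OF THE GRASSMANNIAN}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For coprime $k$ and $n$, Doyle described the homological projective dual (HPD) of the Pl\"ucker embedding of $Gr(k,n)$ as a category of matrix factorizations. We determine exactly when this category is the derived category of a coherent sheaf of algebras on the dual projective space. Besides the known case of Grassmannians of lines, this happens only for $Gr(3,7)$ and $Gr(3,8)$.

The HPD of $Gr(3,7)$ is a twisted non-commutative crepant resolution of the dual septic hypersurface. The HPD of $Gr(3,8)$ is a twisted non-commutative crepant resolution of the double cover of $\PP^{55}$ branched along the dual hypersurface of degree $16$. The Brauer classes have orders $2$ and $3$. Along the way we extend the matrix factorization description to all $k$ and $n$.
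\end{abstract}

\tableofcontents

\section{Introduction}

We look for geometry in the homological projective dual (HPD) of the Pl\"ucker embedding
$$Gr=Gr(k,V)\hookrightarrow \PP(\wedge^kV),\qquad \dim V=n,\quad 2\le k\le n/2.$$
The HPD is a category $\cY$ that is linear over the dual projective space $\PP$. For coprime $k$ and $n$, Doyle \cite{Do} identified it with matrix factorizations on a non-commutative crepant resolution (NCCR) of the affine cone over $Gr$. He observes that this description shows little geometry, and suggests that a better one may exist for special $k$ and $n$.

We begin by reproving his description in a form suited to calculation. The proof does not need coprimality.

\begin{theorem}\label{thm:A}
For all $k$ and $n$, the HPD of $Gr$ with respect to Fonarev's Lefschetz decomposition is the category of matrix factorizations on an explicit non-commutative resolution $\Lambda$ of the affine cone over $Gr$.
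\end{theorem}

See Theorem \ref{thm:MF} for the precise statement. Our main result replaces the matrix factorizations by sheaves on a variety. Let $Gr^\vee\subset\PP$ be the classical dual variety.

\begin{theorem}\label{thm:B}
Let $k=3$ and $n\in\{7,8\}$. There is a $\PP$-linear equivalence $\cY\simeq D^b(Z,\cB)$, where $\cB$ is a twisted NCCR of the following variety $Z$.
\begin{enumerate}
\item For $Gr(3,7)$, it is the septic hypersurface $Gr^\vee\subset\PP^{34}$.
\item For $Gr(3,8)$, it is the double cover of $\PP^{55}$ branched along the degree $16$ hypersurface $Gr^\vee$.
\end{enumerate}
The algebra $\cB$ is Azumaya on the smooth locus of $Z$. Its Brauer class has order $2$ in the first case and order $3$ in the second.
\end{theorem}

This completes the list of such descriptions in the range of Doyle's theorem.

\begin{theorem}\label{thm:C}
For coprime $k$ and $n$ the following are equivalent.
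\begin{enumerate}
\item[(a)] $\cY$ is $\PP$-linearly equivalent to $D^b(\PP,\cB)$ for a coherent sheaf of algebras $\cB$.
\item[(b)] The same holds with $\cB$ a twisted NCCR of a normal Gorenstein scheme finite over $\PP$.
\item[(c)] $(k-2)(n-k-2)\le 3$.
\end{enumerate}
For coprime $k$ and $n$, condition (c) says that $k=2$ or that $(k,n)$ is $(3,7)$ or $(3,8)$. The implication (a) $\Rightarrow$ (c) holds without coprimality.
\end{theorem}

The rest of the introduction explains the terms, the earlier work and the method.

\subsection{Non-commutative crepant resolutions}

\begin{definition}[{\cite[Section 2.1]{VdB}}]
Let $Z$ be normal and Gorenstein. A \emph{twisted NCCR} of $Z$ is a coherent sheaf of $\cO_Z$-algebras that is maximal Cohen--Macaulay, is Azumaya in codimension one, and locally has finite global dimension.
\end{definition}

Such algebras have appeared in several dualities. Kuznetsov \cite{Ku2} showed that $Gr(2,6)$ and $Gr(2,7)$ are dual to non-commutative resolutions of Pfaffians, and Rennemo and Segal \cite{RS} treated $Gr(2,n)$ for all odd $n$. The case $k=2$ of Theorem \ref{thm:C} is due to them, although our proof covers it as well. For $k=3$, Deliu \cite{De} gave evidence that the HPD of $Gr(3,6)$ is generically a double cover. A twisted hypersurface and a twisted double cover also occur in Kuznetsov's dualities for $LGr(3,6)$ and $G_2Gr(2,7)$, which he constructed over open subsets of the dual space \cite{Ku3}.

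\subsection{Hyperplane sections of the Grassmannian}

The fibre of $\cY$ over a hyperplane $H$ is the Kuznetsov component $\cK_H$ of the section $Gr_H$. If $k$ and $n$ are coprime and $Gr_H$ is smooth, the Serre functor of $\cK_H$ is the shift by
$$d=k(n-k)+1-2n=(k-2)(n-k-2)-3,$$
see \cite[Cor. 4.4]{Ku5}. So (c) above is the inequality $d\le0$. From Hochschild homology, Doyle \cite[Section 1.4]{Do} predicted that $\cK_H$ vanishes for $Gr(3,7)$ and is generated by two completely orthogonal objects for $Gr(3,8)$. The first prediction can also be deduced from \cite[Section 5]{Ku5}. Both are contained in the following consequence of Theorem \ref{thm:B}.

\begin{corollary}\label{cor:sections}
\begin{enumerate}
\item Every smooth hyperplane section of $Gr(3,7)$ or $Gr(3,8)$ has a full exceptional collection, of length $30$ or $51$ respectively.
\item A general linear section of $Gr(3,7)$ of codimension $2$ has a full exceptional collection of length $32$. In codimension $3$ the derived category decomposes into that of a smooth plane septic and $20$ exceptional objects.
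\item The derived category of a general linear section of $Gr(3,8)$ of codimension $2$ decomposes into that of a hyperelliptic curve of genus $7$ and $42$ exceptional objects.
\item General Calabi--Yau linear sections of $Gr(3,7)$ and $Gr(3,8)$ are derived equivalent to twisted NCCRs of a septic fivefold and of a double cover of $\PP^7$ respectively.
\end{enumerate}
\end{corollary}

\subsection{Homological projective duality}

Theorem \ref{thm:A} builds on ideas of Doyle and Rennemo \cite{Re}. Our proof uses higher homotopies \cite{Ei} and a truncation in the style of Orlov \cite{Or} in place of variation of GIT.

The simple $\Lambda$-modules give generators of $\cY$. Their endomorphisms form a sheaf of dg algebras on $\PP$, much like the generalized Clifford algebra of \cite{BDFIK}. The new step is to replace them by a generator with no self-extensions in positive degrees. This vanishing can be tested at the origin of the cone over $\PP$, where it is a statement about $\Lambda$ alone. We prove it separately on two sets of vertices and glue. The gluing adapts silting reduction \cite{AI,LVY}, and one of the two estimates is a count of degrees like that of Bondal and Polishchuk \cite{BP}. When $d\le0$, Serre duality then forces the dg algebra to be an ordinary Cohen--Macaulay algebra.

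\subsection{$Gr(3,9)$ and other remaining cases}

Two questions are not settled here. First, when $k$ and $n$ are not coprime, the decomposition in Theorem \ref{thm:A} need not be minimal. The theorem also applies to Fonarev's smaller collection whenever that collection is full, for instance when $k=3$ \cite{KS}, but we give no geometric model in these cases. Second, Theorem \ref{thm:C} concerns models that are finite over $\PP$. It does not exclude fibres of positive dimension, and for $Gr(3,9)$ and $Gr(4,8)$, where $d=1$, we expect families of curves.

\subsection{Notation, conventions and assumptions}

We work over $\C$, and equivalences are understood to respect dg enhancements.
\begin{itemize}
\item $0\to S\to V\otimes\cO\to Q\to0$ is the tautological sequence on $Gr$.
\item $L=\wedge^kV^*=H^0(Gr,\cO(1))$, $A=\Sym(L^*)$ and $\PP=\operatorname{Proj}A$.
\item $W\in L\otimes L^*$ is the canonical element. It cuts out the universal hyperplane section $i:\cH\hookrightarrow Gr\times\PP$, which is a projective bundle over $Gr$.
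\item $\RH$ is the derived pushforward to $\PP$ of the derived sheaf Hom.
\item Modules over graded algebras are graded left modules, with $M(m)_j=M_{m+j}$. Between them, $\Ext$ means extensions of internal degree zero.
\end{itemize}

\section{Background}

\subsection{Schur functors and Young diagrams}

For a diagram with $n-k\ge\alpha_1\ge\dots\ge\alpha_k=0$, let $E_\alpha=\mathbb S^\alpha S^*$. The Borel--Weil--Bott theorem and the Littlewood--Richardson rule give
\begin{align}
&\Ext^{>0}(E_\alpha,E_\beta(j))=0\quad\text{for }j\ge0,\label{eq:van}\\
&\Hom(E_\alpha,E_\beta(j))\neq0\iff \alpha_r\le\beta_r+j\ \text{ for all }r,\label{eq:hom}
\end{align}
see \cite{Ka} and \cite[Lemma 4.1]{Do}. In particular there are no maps when $j<0$.

For $k=3$ we write $[a,b]$ for both the diagram $(a,b,0)$ and its bundle, so that $S=[1,1](-1)$. Fonarev's staircase complex \cite[Section 5]{Fo} is then an exact sequence $0\to[a,b]\to K^1\to\dots\to K^{n-2}\to0$ with
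\begin{equation}\label{eq:stair}
K^p=\begin{cases}
\wedge^pV\otimes[a-p,\,b-p](p)&1\le p\le b,\\
\wedge^{p+1}V\otimes[a-b-1,\,p-b-1](b+1)&b<p\le a,\\
\wedge^{p+2}V\otimes[p-b-1,\,a-b](b+1)&a<p\le n-2.
\end{cases}
\end{equation}

\subsection{Lefschetz decompositions}

A \emph{Lefschetz basis} is a set $\cU$ of diagrams as above, together with integers $o(\alpha)\ge1$, such that the categories $\cA_j=\langle E_\alpha\mid o(\alpha)>j\rangle$ give a semi-orthogonal decomposition
$$D^b(Gr)=\langle\cA_0,\cA_1(1),\dots,\cA_{n-1}(n-1)\rangle.$$

\begin{theorem}[{\cite[Thm 4.1]{Fo}}]\label{thm:fon}
For all $k$ and $n$, the diagrams with $\alpha_r\le (n-k)(k-r)/k$ for all $r$ form a Lefschetz basis. If $k$ and $n$ are coprime then $o(\alpha)=n$ for every $\alpha$.
\end{theorem}

In Section \ref{sec:MF} the basis is arbitrary, except in Section \ref{sec:serre}. From there on it is the basis of Theorem \ref{thm:fon}.

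By \eqref{eq:van}, the bundles $E_\beta(j)$ with $\beta\in\cU$ and $1\le j\le o(\beta)$ form a full strong exceptional collection. Every object of $D^b(Gr)$ is therefore represented by a unique minimal bounded complex of sums of these bundles, which we call its \emph{expansion}. If an object is an iterated extension of objects $E_\beta(j)[-p]$ with $1\le j\le o(\beta)$, then only those triples $(\beta,j,p)$ can occur in its expansion.

\subsection{The HPD category}

Following Kuznetsov \cite{Ku1}, the HPD is the category $\cY$ in the decomposition
$$D^b(\cH)=\langle\cY,\ \cA_1(1)\boxtimes D^b(\PP),\ \dots,\ \cA_{n-1}(n-1)\boxtimes D^b(\PP)\rangle.$$
By adjunction, $Y\in\cY$ if and only if $i_*Y\in\cA_0\boxtimes D^b(\PP)$. As $\cH$ is flat over $\PP$, the decomposition is compatible with base change \cite{Ku4}. For coprime $k$ and $n$, a smooth section by a subspace $L'\subset L$ of dimension $l\le n$, of the expected codimension, has
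\begin{equation}\label{eq:HPD}
D^b(Gr\cap L'^\perp)=\langle\cY_{\PP L'},\cA_0(l),\dots,\cA_0(n-1)\rangle,
\end{equation}
see \cite{Ku1,Pe,Re}. We also use two standard facts. Semi-orthogonal components of the derived category of a smooth variety are homologically smooth \cite{LS}, and Hochschild homology is additive on semi-orthogonal decompositions.

\section{Matrix factorizations}\label{sec:MF}

\subsection{The algebra}

Set $T=\bigoplus_{\alpha\in\cU}E_\alpha$ and
$$\Lambda=\bigoplus_{j\ge0}\Hom(T,T(j)).$$
This is the endomorphism algebra of the reflexive module $\bigoplus_jH^0(T(j))$ on the affine cone. In the coprime case it is Doyle's NCCR. Let $e_\alpha$ be the vertex idempotents and $\Sigma_\alpha$ the simple modules in degree zero. Let $\Delta_\alpha=\Hom(E_\alpha,T)$, with $\Lambda_{>0}$ acting by zero. It has top $\Sigma_\alpha$, and its other composition factors are $\Sigma_\beta$ with $\beta\supsetneq\alpha$.

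For a bounded complex $F$ of sums of bundles $E_\alpha(j)$ with $\alpha\in\cU$ and $j\in\mathbb Z$, put
$$\sM F=\bigoplus_j\Hom^\bullet(F,T(j)).$$
The functor $\sM$ is an anti-equivalence from the homotopy category of such complexes to the perfect complexes of $\Lambda$-modules. Let $C'_\alpha$ be the expansion of $E_\alpha$. By \eqref{eq:van} there is a chain map $E_\alpha\to C'_\alpha$ that is a quasi-isomorphism. Let $C_\alpha$ be its cone, shifted so that $E_\alpha$ has degree $0$. The complex $C_\alpha$ is acyclic.

\begin{lemma}\label{lem:delta}
We have $\sM C_\alpha\simeq\Delta_\alpha$. Hence $\Lambda$ has finite global dimension, and is a non-commutative resolution of the cone.
\end{lemma}

\begin{proof}
Let $j\ge1$ and let $E_\beta(j')$ be a term of $C_\alpha$. Then $\Ext^{>0}(E_\beta(j'),T(j))=0$. For $j'\le j$ this is \eqref{eq:van}, and for $j'>j$ it is semi-orthogonality, since $0<j'-j<o(\beta)$. So $\Hom^\bullet(C_\alpha,T(j))=\RHom(C_\alpha,T(j))=0$. For $j\le0$ only the term $E_\alpha$ contributes, by \eqref{eq:hom}. This proves the first claim. Descending induction on $\alpha$ now shows that each $\Sigma_\alpha$ has finite projective dimension.
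\end{proof}

\subsection{Setup}

For bounded graded sums $F,F'$ of the bundles $E_\alpha(j)$, let
$$\bHom^c(F,F')=\bigoplus_m\Hom^{c-2m}(F,F'(m))\otimes A,$$
and give $\Hom(F,F'(m))\otimes A_l$ the \emph{weight} $l-m$. Then $W$ acts centrally, with degree $2$ and weight $0$.

\begin{definition}
A \emph{factorization} is an $F$ together with $\partial\in\bHom^1(F,F)$ of weight $0$ such that $\partial^2=W$.
\end{definition}

Thus $\partial=\sum_{m\ge0}\partial_m$ with $\partial_m\in\Hom^{1-2m}(F,F(m))\otimes A_m$. Each $\bHom(F,F')$ is a complex of graded $A$-modules. Closed maps of weight zero make the factorizations a triangulated category, on which the \emph{twist} $F\mapsto F(1)[-2]$ shifts weights by one. We define $\MF(\Lambda,W)$ by taking as morphisms the derived global sections of the associated complexes of sheaves on $\PP$, and then adding cones and summands.

We write $\sM F$ for $\sM(F,\partial_0)$. Its cohomology is finite-dimensional, because $\partial_1$ makes the action of $L$ null-homotopic. For complexes of modules put
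$$\EE^c(M,M')=\bigoplus_m\Ext^{c-2m}(M,M'(m)).$$
Then $H^c(\bHom(F,F')\otimes_A\C)=\EE^c(\sM F',\sM F)$, and only finitely many of these are non-zero. The complex $\bHom(F,F')$ is bounded below and has finitely generated free terms. Splitting off its contractible part gives
\begin{equation}\label{eq:minimal}
\bHom(F,F')\ \simeq\ \text{a bounded complex with terms }\EE^c(\sM F',\sM F)\otimes A.
\end{equation}

\begin{lemma}\label{lem:lift}
Let $M$ be a finite-dimensional $\Lambda$-module with $LM=0$. Every bounded complex $(F,\partial_0)$ with $\sM F\simeq M$ extends to a factorization $\wt M$. It is unique up to isomorphism, and short exact sequences of such modules lift to exact triangles.
\end{lemma}

\begin{proof}
As $LM=0$, there is a $\partial_1$ with $[\partial_0,\partial_1]=W$. For $m\ge2$ the obstruction to choosing $\partial_m$ lies in $\Ext^{2-2m}(M,M(m))\otimes A_m=0$. In the same way a map of modules lifts to a map of factorizations, as the obstructions lie in groups $\Ext^{1-2m}$ with $m\ge1$. A lift of an isomorphism has contractible cone by \eqref{eq:minimal}, which gives uniqueness. Finally, a shift of the cone on a lift of an injection is a lift of the cokernel.
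\end{proof}

We extend the notation to sums of shifted modules by $\wt{M[s]}=\wt M[-s]$.

\subsection{Equivalence}

Given a factorization $F$, consider the graded bundle
$$G=\bigoplus_{m\in\mathbb Z}F(m)[-2m]\boxtimes\cO_\PP(m)$$
on $Gr\times\PP$. Let $G_j$ be the sum of its terms $E_\alpha(j)\boxtimes\cO(m)$ with a fixed $j$. It has finite rank, and $G_j=G_0(j,j)[-2j]$. By \eqref{eq:hom}, neither $\partial$ nor any other element of $\bHom$ lowers $j$. The map $\partial^2:G_j\to G_{j+1}$ is multiplication by the equation of $\cH$. So
$$\Phi_rF=(G/G_{>r})|_\cH$$
is a bounded above complex of vector bundles, functorial in $F$, and $\Phi_rF=\Phi_0F(r,r)[-2r]$. Put $\Phi=\Phi_0$. It turns the twist into $\otimes\,\cO_\PP(-1)$.

\begin{theorem}\label{thm:MF}
For any Lefschetz basis, $\Phi$ is a $\PP$-linear equivalence $\MF(\Lambda,W)\simeq\cY$. More precisely, $\RH(\Phi F,\Phi F')$ is the sheafification of $\bHom(F,F')$, and the objects $\Phi\wt\Sigma_\alpha\otimes\cO_\PP(m)$ generate $\cY$ as a triangulated category.
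\end{theorem}

\begin{proof}
We first show that $\Phi F\in\cY$. Let $\bar G=G/G_{>0}$. Then $i_*\Phi F=\bar G/\partial^2\bar G$, and the kernel of $\partial^2$ on $\bar G$ is the complex $G_0$. We check on local sections that $G_0\to i_*\Phi F$ is a quasi-isomorphism. If $\partial x=\partial^2y$, then $x-\partial y$ is killed by $\partial$, so it is a cycle of $G_0$. If a cycle $x$ of $G_0$ equals $\partial y+\partial^2y'$, then $y+\partial y'$ is killed by $\partial^2$, so $x$ is a boundary in $G_0$. As $G_0\in\cA_0\boxtimes D^b(\PP)$, the object $\Phi F$ is bounded and lies in $\cY$.

Next we compare morphisms. For $l\ge0$, filter $\bHom(F,F')$ by the maps that raise $j$ by at least $l$. Such a map sends $G_{>-l}$ to zero in $\Phi F'$. So this filtration is compatible with the filtration of $\RH(\Phi F,\Phi F')$ by the complexes $\RH(\Phi_{-l}F,\Phi F')$. On the first side, the $l$-th graded piece sheafifies to the underived pushforward of $\mathcal Hom(G_{-l},G'_0)$. On the second side it is
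$$\RH(G_{-l}|_\cH,\Phi F')=\RH(G_{-l},i_*\Phi F')=\RH(G_{-l},G_0').$$
The two agree by \eqref{eq:van}. The $l$-th steps of both filtrations lie in degrees tending to $+\infty$ with $l$, so the comparison map is a quasi-isomorphism.

Finally take $F=\wt\Delta_\alpha$, with underlying complex $C_\alpha$, and filter $\Phi F$ by the index $m$. The pieces with $m>0$ are zero, and the piece with $m=0$ is the subcomplex $E_\alpha|_\cH$. For $m<0$, the piece is the quotient of the acyclic complex $C_\alpha(m)[-2m]\boxtimes\cO(m)|_\cH$ by its terms with $j\ge1$. Those terms involve only $E_\beta(j)$ with $1\le j<o(\beta)$, and there are none when $m\le -n$. So the cone of $E_\alpha|_\cH\to\Phi\wt\Delta_\alpha$ lies in ${}^\perp\cY$. In other words, $\Phi\wt\Delta_\alpha$ is the projection of $E_\alpha|_\cH$ to $\cY$.

Since $\cH$ is a projective bundle over $Gr$, its derived category is generated by the restrictions of the $E_\beta(j)\boxtimes\cO(m)$ with $0\le j<o(\beta)$. Those with $j>0$ project to zero. Hence the twists of the $\Phi\wt\Delta_\alpha$ generate $\cY$. By Lemma \ref{lem:lift}, so do the twists of the $\Phi\wt\Sigma_\alpha$.
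\end{proof}

With Theorem \ref{thm:fon} and Lemma \ref{lem:delta}, this proves Theorem \ref{thm:A}.

\subsection{Serre duality}\label{sec:serre}

We need a version in families of Kuznetsov's Calabi--Yau property.

\begin{proposition}\label{prop:serre}
Let $k$ and $n$ be coprime. There are isomorphisms, natural in $F$ and $F'$,
$$\RH(\Phi F,\Phi F')^\vee\cong\RH(\Phi F',\Phi F)(n)[d].$$
\end{proposition}

\begin{proof}
The relative Serre functor of $\cH\to\PP$ is $\otimes\,\cO(1-n,1)[k(n-k)-1]$. It sends $\Phi F$ to $\Phi_{1-n}F(0,n)[d]$. The kernel of the natural surjection $\Phi F\to\Phi_{1-n}F$ is built from the $G_j|_\cH$ with $2-n\le j\le0$. For these $j$, the complex $\RH(\Phi F',E_\beta(j)|_\cH)$ is dual, up to twist and shift, to $\RH(E_\beta(j+n-1)|_\cH,\Phi F')$. The latter vanishes, since $1\le j+n-1<n=o(\beta)$. So $\Phi_{1-n}F$ may be replaced by $\Phi F$ in relative Serre duality.
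\end{proof}

\section{Connective generators}

Call a complex of modules $M$ \emph{connective} if $\EE^{>0}(M,M)=0$. For a sum of shifted simples $\bigoplus\Sigma_\beta[s_\beta]$, this means that for all of its vertices $\alpha,\beta$
\begin{equation}\label{eq:conn}
\Ext^p(\Sigma_\alpha,\Sigma_\beta(-j))\ne0\quad\Longrightarrow\quad p-2j-s_\beta\le-s_\alpha.
\end{equation}
The goal of this section is the following.

\begin{theorem}\label{thm:silting}
Let $k$ and $n$ be coprime with $d\le0$. There is a factorization $N$ with $H^{>0}\bHom(N,N)=0$ such that $\cY$ is the thick subcategory generated by the twists of $\Phi N$.
\end{theorem}

\subsection{Gluing}

\begin{proposition}\label{prop:glue}
Let $\cU=I\sqcup J$ and $e=\sum_{\alpha\in I}e_\alpha$. Suppose that $\Sigma=\bigoplus_{\beta\in J}\Sigma_\beta[s_\beta]$ is connective. Let $F$ be a factorization such that $e\sM F$ is connective over $e\Lambda e$. Then finitely many cones with shifts and twists of $\wt\Sigma$ turn $F$ into a factorization $F'$ such that $N=F'\oplus\wt\Sigma$ has $H^{>0}\bHom(N,N)=0$.
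\end{proposition}

\begin{proof}
By \eqref{eq:minimal} and Nakayama's lemma, $H^{>0}\bHom(F_1,F_2)$ vanishes if and only if $\EE^{>0}(\sM F_2,\sM F_1)$ does. In particular $H^{>0}\bHom(\wt\Sigma,\wt\Sigma)=0$.

Suppose that $\bHom(\wt\Sigma,F)$ has its top cohomology in degree $p>0$. Finitely many homogeneous generators of this $A$-module give a map $\Xi[-p]\to F$, where $\Xi$ is a sum of twists of $\wt\Sigma$. Replacing $F$ by the cone lowers the top degree. After finitely many steps we have $H^{>0}\bHom(\wt\Sigma,F)=0$.

Now treat $\bHom(F,\wt\Sigma)$ in the same way, replacing $F$ by the fibre of a map $F\to\Xi[p]$ with $p>0$. The fibre is an extension of $F$ by $\Xi[p-1]$, so the vanishing just obtained is preserved. We arrive at $F'$ such that $X=\sM F'$ satisfies
$$\EE^{>0}(X,\Sigma)=0,\qquad\EE^{>0}(\Sigma,X)=0,\qquad eX\simeq e\sM F.$$
It remains to show that $X$ is connective.

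Consider the triangle $\Lambda e\otimes^{\mathbf L}_{e\Lambda e}eX\to X\to C$. We have $eC\simeq0$. By adjunction $\EE^\bullet(C,\Sigma)=\EE^\bullet(X,\Sigma)$, and there is an exact sequence
$$\EE^c(C,X)\to\EE^c(X,X)\to\EE^c_{e\Lambda e}(eX,eX).$$
So it is enough to prove that $\EE^{>0}(C,X)=0$.

Order the pairs $(j,\beta)$ first by $j$ and then by $|\beta|$, breaking ties arbitrarily. By \eqref{eq:hom}, the radical of $\Lambda$ moves a component $e_\beta C_j$ to strictly later components. Using a minimal resolution of $eX$, we may assume that $C_j=0$ for $j\ll0$ and that each $C_j$ has finite-dimensional cohomology. Removing the components one at a time gives a filtration $C=C^0\supset C^1\supset\cdots$. Each quotient $D^r=C^r/C^{r+1}$ is either acyclic or a finite sum of shifts of a single $\Sigma_\beta(-j)$ with $\beta\in J$.

Assume inductively that $\EE^{>0}(C^r,\Sigma)=0$, which is true for $r=0$. As $C^{r+1}$ lives at later pairs, $\RHom(D^r,\Sigma_\beta(-j))=\RHom(C^r,\Sigma_\beta(-j))$. The inductive hypothesis therefore shows that each summand of $D^r$ has the form $\Sigma_\beta[s_\beta](m)[-2m-q]$ with $q\ge0$. It follows that
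$$\EE^{>0}(D^r,\Sigma)=0\qquad\text{and}\qquad\EE^{>0}(D^r,X)=0.$$
The first equality gives $\EE^{>0}(C^{r+1},\Sigma)=0$ and continues the induction. For each fixed $m$ we have $\RHom(C^r,X(m))=0$ when $r\gg0$, because $X$ has finite-dimensional cohomology. So the second equality gives $\EE^{>0}(C,X)=0$.
\end{proof}

\subsection{Calculations}

Let $k=3$ and $n\in\{7,8\}$. The basis $\cU$ consists of the $[a,b]$ with $a\le n-5$ and $b\le1$. We take
$$I=\{[a,0]\mid a\le n-5\}\cup\{[1,1]\},\qquad
J=\begin{cases}\{[2,1]\}&n=7,\\ \{[2,1],[3,1]\}&n=8,\end{cases}$$
with $s_{[2,1]}=0$ and, when $n=8$, $s_{[3,1]}=1$.

\begin{lemma}\label{lem:J}
The complex $\bigoplus_{\beta\in J}\Sigma_\beta[s_\beta]$ is connective.
\end{lemma}

\begin{proof}
Define the \emph{height} of $E_\beta(j)[-p]$ to be $p-2j-s_\beta$ if $\beta\in J$, and $-\infty$ if $\beta\in I$. Say that an iterated extension of such objects has \emph{type} $(h,u)$ if all heights are at most $h$ and all $j$ are at most $u$.

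The sequence \eqref{eq:stair} writes $[a,b]$ as an iterated extension of the $K^p[1-p]$. If $B$ has type $(h,u)$, then a term $B(j)$ of $K^p$ contributes the type $(h+p-1-2j,\,u+j)$. The table lists the terms without their multiplicities, and the resulting types. Inside each row, bundles from $\cU$ are kept as they stand, and any other bundle is replaced using an earlier row. For $n=7$ the column $K^6$ is absent.
\begin{center}\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccccc|cc}
&$K^1$&$K^2$&$K^3$&$K^4$&$K^5$&$K^6$&$n=7$&$n=8$\\\hline
$[2,2]$&$[1,1](1)$&$[0,0](2)$&$[0,0](3)$&$[1,0](3)$&$[2,0](3)$&$[3,0](3)$&$(-\infty,3)$&$(-\infty,3)$\\
$[3,3]$&$[2,2](1)$&$[1,1](2)$&$[0,0](3)$&$[0,0](4)$&$[1,0](4)$&$[2,0](4)$&&$(-\infty,4)$\\
$[3,2]$&$[2,1](1)$&$[1,0](2)$&$[0,0](3)$&$[1,1](3)$&$[2,1](3)$&$[3,1](3)$&$(-2,3)$&$(-2,3)$\\
$[4,3]$&$[3,2](1)$&$[2,1](2)$&$[1,0](3)$&$[0,0](4)$&$[1,1](4)$&$[2,1](4)$&&$(-3,4)$\\
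$[4,2]$&$[3,1](1)$&$[2,0](2)$&$[1,0](3)$&$[1,1](3)$&$[2,2](3)$&$[3,2](3)$&&$(-3,6)$\\
$[4,1]$&$[3,0](1)$&$[2,0](2)$&$[2,1](2)$&$[2,2](2)$&$[3,3](2)$&$[4,3](2)$&&$(-2,6)$\\
$[3,1]$&$[2,0](1)$&$[1,0](2)$&$[1,1](2)$&$[2,2](2)$&$[3,2](2)$&$[4,2](2)$&$(-2,5)$&$(-2,8)$\\
$[2,1]$&$[1,0](1)$&$[0,0](2)$&$[1,1](2)$&$[2,1](2)$&$[3,1](2)$&$[4,1](2)$&$(-1,7)$&$(-1,8)$
\end{tabular}
\end{center}

For $\alpha\in J$ this writes $E_\alpha$ as an iterated extension of objects with $1\le j\le n$ and height at most $-s_\alpha-1$. The same bound holds for the expansion $C'_\alpha$. So every term of $C_\alpha$ has height at most $-s_\alpha$. By Lemma \ref{lem:delta}, \eqref{eq:conn} holds with $\Delta_\alpha$ in place of $\Sigma_\alpha$.

For the largest diagram we have $\Delta_\alpha=\Sigma_\alpha$, and this finishes the case $n=7$. For $n=8$ there is also the sequence
$$0\to V^*\otimes\Sigma_{[3,1]}\to\Delta_{[2,1]}\to\Sigma_{[2,1]}\to0.$$
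If $\Ext^p(\Sigma_{[2,1]},\Sigma_\beta(-j))$ is non-zero, then so is $\Ext^p(\Delta_{[2,1]},\Sigma_\beta(-j))$ or $\Ext^{p-1}(\Sigma_{[3,1]},\Sigma_\beta(-j))$. In either case $p-2j-s_\beta\le0$.
\end{proof}

\subsection{Levels}

For the remaining vertices we use a grading. Suppose that the vertex objects $B$ of an algebra like $\Lambda$ have integer \emph{levels} $\lambda(B)$, and set $\lambda(B(j))=\lambda(B)+2j$. Assume that every non-zero map $B\to B'(j)$, other than a multiple of an identity, strictly raises the level. Then the generators of the $p$-th term in the minimal resolution of the simple at $B$ have level at least $\lambda(B)+p$. So \eqref{eq:conn} holds with $s=\lambda$, and the sum of the shifted simples is connective.

The symmetric powers have such levels, namely $\lambda(\Sym^aS^*)=a$. Indeed, by \eqref{eq:hom} a non-zero map $\Sym^aS^*\to\Sym^bS^*(j)$ has $j\ge0$ and $b+j\ge a$. It raises the level by $b+2j-a\ge j$, and this is zero only if $j=0$ and $a=b$.

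The set $I$ has no such levels, because of the three maps $\cO\to S^*\to[1,1]\to\cO(1)$. We correct this by a mutation. Regard $\Lambda$-modules as covariant functors on the bundles $E_\alpha(j)$. Let $\Theta$ be the module with $\Theta(\cO)=\C$, $\Theta(S)=V$ and all other values zero, on which $\Hom(S,\cO)=V^*$ acts by the natural pairing. It is well defined, because a map $S\to\cO$ adds a single box and so has no non-trivial factorization. It is killed by $L$.

\begin{lemma}\label{lem:I}
A direct sum of suitable shifts of $\Theta$, $\Sigma_{[1,1]}$ and $\Sigma_{[a,0]}$, for $1\le a\le n-5$, is connective over $e\Lambda e$.
\end{lemma}

\begin{proof}
Let $Q^\bullet=[S\to V\otimes\cO]$, in degrees $-1$ and $0$, and let $T'=Q^\bullet\oplus\bigoplus_{a=0}^{n-5}\Sym^aS^*$. The objects $T'(j)$ generate the homotopy category of bounded complexes of sums of the $E_\alpha(j)$ with $\alpha\in I$.

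In this category there are no maps $T'\to T'(j)[c]$ with $c\neq0$. For $c=-1$ this holds because $S\to V\otimes\cO$ is injective. For $c=1$ it is enough that
\begin{equation}\label{eq:mult}
V^*\otimes H^0(\Sym^aS^*(j))\longrightarrow H^0(S^*\otimes\Sym^aS^*(j))
\end{equation}
be surjective for all $a$ and $j$. If $j<0$ the target is zero. If $j\ge0$ the bundles are globally generated, so the map is non-zero on the sections of each Pieri summand, and these are irreducible representations of $GL(V)$.

By tilting theory \cite{Ke1}, the graded derived categories of $e\Lambda e$ and of $\Lambda'=\bigoplus_j\Hom(T',T'(j))$ are equivalent. A module $Y$ goes to the functor with the same values on the symmetric powers, and with the value $[Y(S)\to V\otimes Y(\cO)]$ on $Q^\bullet$. So, up to shifts and twists, the listed modules go to the simple $\Lambda'$-modules. In particular $\Theta$ goes to the simple at $\cO$.

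Give $Q^\bullet$ level $1$. We check the maps that involve it.
\begin{itemize}
\item The maps $\Sym^aS^*\to Q^\bullet(j)$ form a quotient of $V\otimes\Hom(\Sym^aS^*,\cO(j))$. They vanish unless $j\ge a$, and then $1+2j>a$.
\item The maps $Q^\bullet\to\Sym^aS^*(j)$ form the kernel of \eqref{eq:mult}. It vanishes if $j<0$, and also if $j=0$ and $a\le1$. In all other cases $a+2j>1$.
\item A chain map $Q^\bullet\to Q^\bullet(j)$ is determined by its component $V\otimes\cO\to V\otimes\cO(j)$. It is zero if $j<0$. If $j=0$ it preserves every $3$-plane in $V$, so it is a scalar.
\end{itemize}
Thus $\Lambda'$ has levels, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:silting}]
If $k=2$, every $E_\alpha$ is a symmetric power, and we take $N=\wt M$ for $M=\bigoplus_\alpha\Sigma_\alpha[\alpha_1]$.

Otherwise $k=3$ and $n\in\{7,8\}$. Let $F$ be the lift of the sum in Lemma \ref{lem:I}. By Lemma \ref{lem:J} we may apply Proposition \ref{prop:glue} to obtain $N$. The thick subcategory generated by the twists of $N$ contains $F$, and $\wt\Sigma_\beta$ for $\beta\in J$. The composition factors of $\Theta$ are $\Sigma_{[0,0]}$ and twists of $\Sigma_{[1,1]}$. So by Lemma \ref{lem:lift} this subcategory contains every $\wt\Sigma_\alpha$. Theorem \ref{thm:MF} finishes the proof.
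\end{proof}

\section{Geometric HPD}

Until Section \ref{sec:rest}, $k$ and $n$ are coprime with $d\le0$, and $N$ is as in Theorem \ref{thm:silting}. We use the following classical facts. For $k=2$ and $n$ odd, $Gr^\vee$ is the locus of skew forms of rank at most $n-3$, and has codimension $3$. For $Gr(3,7)$ and $Gr(3,8)$ it is an irreducible hypersurface, of degree $7$ and $16$ respectively \cite{La}. The values of $d$ in these three cases are $-3$, $-1$ and $0$.

\subsection{The sheaf of algebras}

\begin{proposition}\label{prop:B}
The complex $\RH(\Phi N,\Phi N)$ is a Cohen--Macaulay sheaf of algebras $\cB$, of codimension $-d$ in $\PP$. If $d<0$ it is supported on $Gr^\vee$. It locally has finite global dimension, and $\cY\simeq D^b(\PP,\cB)$.
\end{proposition}

\begin{proof}
Call the complex $\cB^\bullet$. It is perfect and lies in degrees $\le0$, so the same is true of its derived fibres. By Proposition \ref{prop:serre} these fibres also lie in degrees $\ge d$. So $\cB^\bullet$ is locally a complex of vector bundles in degrees $[d,0]$. If $d=0$ it is a vector bundle.

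Let $d<0$ and let $Gr_H$ be smooth. By base change $\cK_H=\Perf(\cB^\bullet_H)$, where $\cB^\bullet_H$ is a smooth proper dg algebra with cohomology in degrees $\le0$. Suppose it is non-zero. A simple module $M$ over $H^0(\cB_H^\bullet)$ is perfect, by smoothness. Since the Serre functor of $\cK_H$ is $[d]$, we get $\Hom(M,M[d])\ne0$. This is impossible for an object in the heart of a t-structure. So $\cB^\bullet$ is exact away from $Gr^\vee$, which has codimension $-d$. By the acyclicity lemma it is a sheaf of projective dimension at most $-d$, and hence is Cohen--Macaulay of codimension $-d$.

As the twists of $\Phi N$ generate, $\RH(\Phi N,-)$ identifies $\cY$ with $\Perf(\PP,\cB)$. For an affine open $U\subset\PP$, the category $\Perf(\cB(U))$ is a semi-orthogonal component of $D^b(\cH_U)$. So $\cB(U)$ is homologically smooth and has finite global dimension. Therefore $\Perf(\PP,\cB)=D^b(\PP,\cB)$.
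\end{proof}

Let $Z\to\PP$ be the relative spectrum of the centre of $\cB$. Proposition \ref{prop:serre} gives an isomorphism of bimodules
\begin{equation}\label{eq:sym}
\mathcal Ext^{-d}_\PP(\cB,\cO_\PP)\cong\cB(n).
\end{equation}
The local argument in the next proof follows Iyama and Reiten \cite{IR}.

\begin{proposition}\label{prop:nccr}
The scheme $Z$ is normal and Gorenstein, with $\omega_{Z/\PP}\cong\cO_Z(n)$. The algebra $\cB$ is a twisted NCCR of $Z$, and is Azumaya on the smooth locus.
\end{proposition}

\begin{proof}
Take a point of $\PP$ of codimension $q-d$ in the support of $\cB$, where $q\in\{0,1\}$. Let $O$ be the completed strict henselization of its local ring. Its residue field $\kappa$ is algebraically closed, and we choose a coefficient field. The algebra $B=\cB\otimes O$ still has finite global dimension. By \eqref{eq:sym}, finitely generated $B$-modules satisfy
$$\RHom_O(\RHom_B(M,M'),O)\cong\RHom_B(M',M)[d].$$
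For simple modules, local duality turns this into $\Ext^p_B(M,M')^*\cong\Ext_B^{q-p}(M',M)$.

If $q=0$, there are no extensions between simples and $B$ is semisimple. If $q=1$, distinct simples have no extensions, while each simple has $\Ext^1=\kappa$ and $\Ext^2=0$. Then $B$ is a product of matrix algebras over $\kappa[[z]]$. By faithfully flat descent, $Z$ is regular and $\cB$ is Azumaya in codimension at most one on $Z$.

Locally $\cO_Z$ is the kernel of a map $\cB\to\cB^{\oplus r}$, given by commutators with generators. So $Z$ is equidimensional and satisfies $S_2$, and is therefore normal. The reduced trace splits $\cO_Z$ off $\cB$, so $Z$ is Cohen--Macaulay.

The left side of \eqref{eq:sym} is $\mathcal Hom_Z(\cB,\omega_{Z/\PP})$. Where $Z$ is smooth and $\cB$ is Azumaya, the trace form identifies it with $\cB\otimes\omega_{Z/\PP}$. Taking central sections gives $\omega_{Z/\PP}\cong\cO_Z(n)$ there, and then everywhere by reflexivity. So $Z$ is Gorenstein and $\cB$ is a twisted NCCR.

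On the smooth locus $\cB$ is locally free, and $\cB\otimes\cB^{op}\to\mathcal End(\cB)$ is a map of vector bundles that is invertible in codimension one. It is therefore invertible on the whole smooth locus.
\end{proof}

\subsection{The centre}

From now on $k=3$ and $n\in\{7,8\}$.

\begin{proposition}\label{prop:centre}
The variety $Z$ is the one described in Theorem \ref{thm:B}. If $n=8$ and $Gr_H$ is smooth, then $\cK_H$ is generated by two completely orthogonal exceptional objects.
\end{proposition}

\begin{proof}
Let $\ell\subset\PP$ be a general line and $\delta=\deg Gr^\vee$. Then $\cH_\ell\to\ell$ is a Lefschetz pencil with $\delta$ nodal fibres, so
$$\chi(\cH_\ell)=2\chi(Gr_H)+(-1)^{k(n-k)}\delta$$
for general $H$. The complement of $\cY_\ell$ in $D^b(\cH_\ell)$ has twice as many exceptional objects as the complement of $\cK_H$ in $D^b(Gr_H)$. By Bertini's theorem $Z_\ell$ is smooth, of dimension $0$ or $1$, and lies in the Azumaya locus. Its Brauer group vanishes, so $\cY_\ell\simeq D^b(Z_\ell)$. Taking Euler characteristics of Hochschild homology gives
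\begin{equation}\label{eq:chi}
\chi(Z_\ell)=2\chi(\cK_H)+(-1)^{k(n-k)}\delta.
\end{equation}

Let $n=7$. Then $\cK_H=0$, so $Z_\ell$ consists of $7$ points. Every component of $Z$ dominates $Gr^\vee$, so $Z\to Gr^\vee$ is birational and is the normalization. Both $Z$ and the septic have relative dualizing sheaf $\cO(7)$ over $\PP$. The conductor divisor on $Z$ is therefore effective and linearly trivial, hence zero. So the hypersurface $Gr^\vee$ is regular in codimension one. It is normal, and $Z=Gr^\vee$.

Let $n=8$ and let $m$ be the degree of $Z\to\PP$. If $Gr_H$ is smooth then $\cB_H$ has finite global dimension, and it is self-injective by \eqref{eq:sym}. So it is semisimple. Hence $\cB$ is separable and $Z$ is \'etale over $\PP\setminus Gr^\vee$. There $\cB_H$ is a product of $m$ matrix algebras, and $\chi(\cK_H)=m$.

Now \eqref{eq:chi} reads $\chi(Z_\ell)=2m-16$. Since $\omega_{Z/\PP}=\cO_Z(8)$, the Riemann--Hurwitz formula gives $\chi(Z_\ell)=2m-8m$. Therefore $m=2$. The branch divisor is non-empty and lies in the irreducible hypersurface $Gr^\vee$, so it equals $Gr^\vee$. This determines the normal double cover $Z$.
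\end{proof}

\subsection{The Brauer class}

\begin{proposition}\label{prop:brauer}
At the generic point of $Z$, the algebra $\cB$ has index $2$ if $n=7$ and index $3$ if $n=8$.
\end{proposition}

\begin{proof}
For $Y\in\cY\simeq D^b(Z,\cB)$, let $r(Y)$ be the rank of $Y$ over $Z$ divided by the degree of $\cB$. Then $\RH(Y,Y')$ has rank $r(Y)r(Y')$ over $Z$. The index is the greatest common divisor of all the $r(Y)$. By Theorem \ref{thm:MF} it is the greatest common divisor of the numbers $r_\beta=r(\Phi\wt\Sigma_\beta)$.

Let $\mu=[n-5,1]$ be the largest diagram, so that $\Sigma_\mu=\Delta_\mu$. Write the alternating sum of the terms of $C_\mu$ as $\sum_\beta f_\beta(t)E_\beta$, where $t^jE_\beta$ stands for $E_\beta(j)$. By \eqref{eq:minimal}, $\RH(\Phi\wt\Sigma_\beta,\Phi\wt\Sigma_\mu)$ has class $f_\beta(t)$ in $K_0(\PP)$, with $t=[\cO(-1)]$. Hence $r_\beta r_\mu$ equals $-f_\beta'(1)/7$ when $n=7$, and $f_\beta(1)/2$ when $n=8$. We compute $f_\beta$ from the table, with the multiplicities given by \eqref{eq:stair}.

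For $n=7$ we get
\begin{center}
\begin{tabular}{c|l|r}
$\beta$&$f_\beta(t)$&$r_\beta r_\mu$\\\hline
$[0,0]$&$35t^2-147t^6+112t^7$&$4$\\
$[1,0]$&$-7t+35t^4+21t^6-49t^7$&$12$\\
$[2,0]$&$-7t^3+7t^7$&$-4$\\
$[1,1]$&$-21t^2-35t^4+49t^5+7t^7$&$-16$\\
$[2,1]$&$1+7t^2-7t^5-t^7$&$4$
\end{tabular}
\end{center}
So $r_\mu=\pm2$, and $r_\mu$ divides every $r_\beta$.

For $n=8$ we set $t=1$ and use the ordered basis $[0,0],[1,0],[2,0],[3,0],[1,1],[2,1],[3,1]$. Then
\begin{align*}
[2,2]&=(28,-28,8,-1,8,0,0),\\
[3,2]&=(70,-28,0,0,-28,16,-1),\\
[4,2]&=(154,-126,36,-8,36,-16,9),
\end{align*}
and the class of $C_\mu$ is
$$[3,1]-8[2,0]+56[1,0]-70[1,1]+28[2,2]-8[3,2]+[4,2]=18\,(21,-35,14,-2,23,-8,1).$$
So $r_\mu=\pm3$, and again $r_\mu$ divides every $r_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} and Corollary \ref{cor:sections}]
The theorem is the combination of Propositions \ref{prop:B}, \ref{prop:nccr}, \ref{prop:centre} and \ref{prop:brauer}. A Brauer class of prime index has that prime as its order.

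For the corollary we apply \eqref{eq:HPD}, where $\cA_0$ has $5$ exceptional objects for $n=7$ and $7$ for $n=8$. Part 1 follows from Propositions \ref{prop:B} and \ref{prop:centre}. For general $L'$, the restriction of $\cB$ to $\PP L'$ needs no deriving and is Cohen--Macaulay, and $Z_{\PP L'}$ is normal by Bertini's theorem. The restriction locally has finite global dimension because $\cH_{\PP L'}$ is smooth. So it is a twisted NCCR of $Z_{\PP L'}$, which gives part 4. In parts 2 and 3 the scheme $Z_{\PP L'}$ is seven points, a smooth plane septic, or a double cover of $\PP^1$ branched at $16$ points. In each case the twist is trivial.
\end{proof}

\subsection{The other Grassmannians}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Propositions \ref{prop:B} and \ref{prop:nccr} show that (c) implies (b), and (b) clearly implies (a).

Assume (a), with $k$ and $n$ arbitrary. The sheaf $\cB$ is locally free, possibly zero, on a dense open subset of $\PP$. So for general $H$ we have $\cK_H\simeq\Perf(\cB_H)$, where $\cB_H$ is a finite-dimensional algebra of finite global dimension. The Hochschild homology of such an algebra is concentrated in degree zero \cite{Ke2}. The complement of $\cK_H$ in $D^b(Gr_H)$ is generated by an exceptional collection, so the same is true for $Gr_H$. By the Hochschild--Kostant--Rosenberg theorem, $h^{p,q}(Gr_H)=0$ for $p\ne q$. By \cite[Thm 3.8]{BGLLRX}, in the range $2\le k\le n/2$ this happens only if $k=2$, or if $k=3$ and $n\in\{6,7,8\}$. These are the cases with $(k-2)(n-k-2)\le3$.
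\end{proof}

\begin{thebibliography}{BGLLRX}
\bibitem[AI]{AI} T. Aihara and O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012).
\bibitem[BDFIK]{BDFIK} M. Ballard, D. Deliu, D. Favero, M. U. Isik and L. Katzarkov, \emph{Homological projective duality via variation of geometric invariant theory quotients}, arXiv:1306.3957.
\bibitem[BGLLRX]{BGLLRX} P. Belmans, S. Galkin, N. C. Leung, C. Li, M. Reineke and R. Xiong, \emph{A-D-E diagrams, Hodge--Tate hyperplane sections and semisimple quantum cohomology}, arXiv:2509.01101.
\bibitem[BP]{BP} A. Bondal and A. Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Izv. Ross. Akad. Nauk Ser. Mat. 57 (1993).
\bibitem[De]{De} D. Deliu, \emph{Homological projective duality for $Gr(3,6)$}, PhD thesis, University of Pennsylvania, 2011.
\bibitem[Do]{Do} B. Doyle, \emph{Homological projective duality for the Pl\"ucker embedding of the Grassmannian}, arXiv:2110.10589.
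\bibitem[Ei]{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).
\bibitem[Fo]{Fo} A. Fonarev, \emph{On minimal Lefschetz decompositions for Grassmannians}, arXiv:1108.2292; Izv. Math. 77 (2013).
\bibitem[IR]{IR} O. Iyama and I. Reiten, \emph{Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras}, Amer. J. Math. 130 (2008).
\bibitem[Ka]{Ka} M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988).
\bibitem[Ke1]{Ke1} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 27 (1994).
\bibitem[Ke2]{Ke2} B. Keller, \emph{Invariance and localization for cyclic homology of DG algebras}, J. Pure Appl. Algebra 123 (1998).
\bibitem[Ku1]{Ku1} A. Kuznetsov, \emph{Homological projective duality}, Publ. Math. IH\'ES 105 (2007).
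\bibitem[Ku2]{Ku2} A. Kuznetsov, \emph{Homological projective duality for Grassmannians of lines}, arXiv:math/0610957.
\bibitem[Ku3]{Ku3} A. Kuznetsov, \emph{Hyperplane sections and derived categories}, arXiv:math/0503700.
\bibitem[Ku4]{Ku4} A. Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. 147 (2011).
\bibitem[Ku5]{Ku5} A. Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, arXiv:1509.07657.
\bibitem[KS]{KS} A. Kuznetsov and M. Smirnov, \emph{On residual categories for Grassmannians}, arXiv:1802.08097.
\bibitem[La]{La} A. Lascoux, \emph{Degree of the dual of a Grassmann variety}, Comm. Algebra 9 (1981).
\bibitem[LVY]{LVY} Q. Liu, J. Vit\'oria and D. Yang, \emph{Glueing silting objects}, arXiv:1206.4882.
\bibitem[LS]{LS} V. Lunts and O. Schn\"urer, \emph{Smoothness of equivariant derived categories}, Proc. Lond. Math. Soc. 108 (2014).
\bibitem[Or]{Or} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. 270 (2009).
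\bibitem[Pe]{Pe} A. Perry, \emph{Noncommutative homological projective duality}, arXiv:1804.00132.
\bibitem[Re]{Re} J. V. Rennemo, \emph{The fundamental theorem of homological projective duality via variation of GIT stability}, arXiv:1705.01437.
\bibitem[RS]{RS} J. V. Rennemo and E. Segal, \emph{Hori-mological projective duality}, arXiv:1609.04045.
\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Non-commutative crepant resolutions, an overview}, arXiv:2207.09703.
\end{thebibliography}

\end{document}
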